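\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{times,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\conf}{\mathbb{C}}
\newcommand{\ol}{\overline}

\title{From Small Space to Small Width by Ignoring the Axioms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  A $k$-CNF formula with a resolution refutation in clause space~$s$
  also has one in width $s+k-3$. This inequality goes back to Atserias
  and Dalmau, and Filmus et al.\ later gave it a syntactic proof. Both
  arguments track every clause in memory and do their work when an
  axiom is downloaded. We give a simpler proof that does not track
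  axioms at all. It has a single nontrivial case, it needs no
  preprocessing of the refutation, and the only facts about width that
  it uses are the two inference rules themselves. One of the steps we
  dispense with can be put back to improve the bound to
  $\max\{k,\,s+k-4\}$.
\end{abstract}

\section{Introduction}

A \emph{resolution refutation} shows that a formula in conjunctive
normal form (CNF) is unsatisfiable by deriving new clauses from the
clauses of the formula, the \emph{axioms}, until the empty clause
appears. Its \emph{width} is the number of literals in its largest
clause. Its \emph{space} is the number of clauses that must be held in
memory at once when axioms can be fetched on demand.

Ben-Sasson and Wigderson~\cite{BW01} made width the standard route to
lower bounds on the length of refutations. Atserias and
Dalmau~\cite{AD08} did the same for space, a measure that had been
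studied by direct methods in~\cite{ABRW02,ET01}. They characterized
width by a pebble game and deduced that small space implies small
width. Filmus, Lauria, Mik\v{s}a, Nordstr\"om, and
Vinyals~\cite{FLMNV15} proved the inequality without games, by negating
the memory configurations and reading them backwards, and they report
that Razborov found a similar proof independently. Related work extends
the inequality to asymmetric width and semantic space~\cite{BK13} and
gives an analogue for polynomial calculus~\cite{GKT25}.

\subsection{Our Contributions}

We give a simpler proof of the inequality in the sharp form stated
in~\cite{FLMNV15}: for a $k$-CNF formula, space~$s$ implies width
$s+k-3$.

The proofs in~\cite{AD08} and~\cite{FLMNV15} share a plan, which they
carry out in opposite directions. They choose one literal from every
clause in memory, and when an axiom is downloaded they branch over its
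variables. A direct count gives $s-1$ old literals and $k$ new ones,
which is two too many. Reaching $s+k-3$ along these lines takes two
more steps, each of which saves one literal.
\begin{enumerate}
\item The refutation is rearranged so that at most $s-2$ clauses are
  in memory before any download.
\item One shows that the last variable of the axiom costs no width.
  In~\cite{AD08} this is the lemma relating width~$w$ to the game with
  $w+1$ pebbles. In~\cite{FLMNV15} it is a chain of resolution steps
  starting from the axiom.
\end{enumerate}

Our proof needs neither step, and it needs no game and no negated
configurations. The idea is to \emph{leave an axiom unsatisfied until
a resolution step needs it}. Downloads then require no attention. At a
resolution step the two premises and the resolvent are all in memory,
which leaves room for $s-3$ other clauses. We spend one variable on
each of those, and the $k$ variables of a single axiom take care of
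the three clauses in the step. So the direct count is already $s+k-3$.

Since the second saving above has not been used, it is still
available, and it improves the bound to $\max\{k,\,s+k-4\}$. In
particular, the bound $s+k-3$ is never tight for $s\geq 4$.

The framework we use is not new. Carrying a small satisfying
assignment along a refutation, with one literal per clause, is the
method of~\cite{ABRW02,ET01}. Choosing it among the assignments that
narrow derivations cannot rule out is the idea of~\cite{AD08}; see
also the Prover--Adversary games of~\cite{Pud00}. What we add is the
weaker invariant that exempts the axioms, and the way of maintaining
it. We are not aware of an earlier appearance of this argument or of
the improved bound.

\subsection{Outline of This Paper}

Section~\ref{sec:prelims} fixes notation, and Section~\ref{sec:main}
contains the whole proof of the space-width inequality. The improved
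bound and an extension to $r$-DNF resolution follow in
Section~\ref{sec:more}. We close with some remarks in
Section~\ref{sec:conclusion}.

\section{Preliminaries}
\label{sec:prelims}

We use the same proof system and measures as~\cite{FLMNV15}. A
\emph{literal} is a variable~$x$ or its negation~$\ol{x}$. A
\emph{clause} is a disjunction of literals, treated as a set, and
$\bot$ is the empty clause. A \emph{$k$-CNF formula}~$F$ is a set of
clauses, called \emph{axioms}, with at most $k$ literals each. As
in~\cite{FLMNV15}, we assume throughout that $\bot\notin F$. The
inference rules are \emph{resolution} and \emph{weakening},
\[
  \frac{C\lor x \qquad D\lor\ol{x}}{C\lor D}
  \qquad\text{and}\qquad
  \frac{C}{C\lor D}\enspace .
\]

A \emph{derivation} of a clause~$E$ from~$F$ is a sequence of sets of
clauses $(\conf_0,\ldots,\conf_\tau)$, called \emph{configurations},
with $\conf_0=\emptyset$ and $E\in\conf_\tau$. Each step
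\emph{downloads} an axiom, adds a clause \emph{inferred} from clauses
in the current configuration, or \emph{erases} a clause. A
\emph{refutation} is a derivation of~$\bot$. A derivation is \emph{in
space~$s$} if every configuration has at most $s$ clauses, and
\emph{in width~$w$} if every clause has at most $w$ literals. The
empty clause can first appear only by resolving $x$ with~$\ol{x}$ for
some variable~$x$, so for any refutation we have $s\geq3$ and
$k\geq1$.

An \emph{assignment}~$\alpha$ is a set of literals, those it makes
true, with no variable occurring twice. Thus assignments may be
partial. We write $\lnot\alpha$ for the clause consisting of the
negations of the literals in~$\alpha$. We say that $\alpha$
\emph{satisfies} a clause~$C$ if $\alpha\cap C\neq\emptyset$, and that
it \emph{falsifies}~$C$ if $C\subseteq\lnot\alpha$.

\section{From Space to Width}
\label{sec:main}

This section proves the following theorem.

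\begin{theorem}[\cite{AD08,FLMNV15}]
  \label{th:main}
  If a $k$-CNF formula~$F$ has a resolution refutation in space~$s$,
  then it has a resolution refutation in width $w=s+k-3$.
\end{theorem}

We will assume that there is no narrow refutation, and follow the
small-space refutation while satisfying every clause in memory that is
more than a weakening of an axiom. Two pieces of terminology are
needed.

\begin{definition}
  A clause is \emph{learned} if it contains no axiom as a subclause.
  An assignment~$\alpha$ is \emph{open} if $|\alpha|\leq w$ and the
  clause $\lnot\alpha$ cannot be derived from~$F$ in width~$w$.
\end{definition}

In this language the two inference rules read as follows.

\begin{observation}
  \label{obs:rules}
  Let $\alpha$ be an open assignment.
  \begin{enumerate}
  \item[(a)] No axiom is falsified by~$\alpha$, and every subset
    of~$\alpha$ is open.
  \item[(b)] If $|\alpha|<w$ and $\alpha$ does not assign~$x$, then
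    $\alpha\cup\{x\}$ or $\alpha\cup\{\ol{x}\}$ is open.
  \end{enumerate}
\end{observation}

Indeed, if~(a) failed we could derive $\lnot\alpha$ by one weakening
step, and if~(b) failed we could derive it by resolving
$\lnot\alpha\lor x$ with $\lnot\alpha\lor\ol{x}$.

\begin{proof}[Proof of Theorem~\ref{th:main}]
  Let $(\conf_0,\ldots,\conf_\tau)$ be a refutation in space~$s$, and
  suppose that $F$ has no refutation in width~$w$, that is, that the
  empty assignment is open. We show by induction on~$t$ that
  \begin{center}
    \emph{some open assignment satisfies all learned clauses
    in~$\conf_t$.}
  \end{center}
  For $t=\tau$ this is a contradiction, because $\bot$ is learned.

  The empty assignment works for~$\conf_0$. An assignment~$\alpha$
  that works for $\conf_{t-1}$ also works for~$\conf_t$, unless
  step~$t$ adds a learned clause that $\alpha$ does not satisfy. Such
  a clause is not an axiom. Nor is it obtained by weakening, since the
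  premise would be learned and hence satisfied. So it is the resolvent
  $C\lor D$ of clauses $C\lor x$ and $D\lor\ol{x}$, and $\conf_t$ has
  at most $s-3$ clauses besides these three.\footnote{The three are
    distinct. The resolvent is learned and not satisfied by~$\alpha$,
    so it is not in~$\conf_{t-1}$. The premises then differ from each
    other too, since resolving a clause with itself returns the same
    clause.}

  Keep from~$\alpha$ one true literal for each learned clause among
  those others, together with the value of~$x$ if there is one. If
  there is none, assign~$x$ by~(b). The result is open and has at most
  $s-3$ variables other than~$x$. By symmetry, say that it makes $x$
  false. Then $\alpha$ did not satisfy $C\lor x$, so this clause is
  not learned and contains an axiom~$A$. We have $x\in A$, since
  $C\lor D$ is learned.

  Now assign the remaining variables of~$A$ by~(b), which is possible
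  because the total is at most $(s-3)+k=w$. By~(a), the resulting open
  assignment makes some literal of~$A$ true. This literal is not~$x$,
  so it belongs to~$C$. Hence $C\lor x$ and $C\lor D$ are satisfied,
  and so is $D\lor\ol{x}$ because $x$ is false. The other learned
  clauses in~$\conf_t$ are satisfied by the literals we kept.
\end{proof}

\section{A Sharper Bound and an Extension}
\label{sec:more}

Nothing in this section is needed for Theorem~\ref{th:main}. Here we
bring back the lemma of Atserias and Dalmau that we avoided above and
see what it buys. For $u\geq0$, let $R_u$ be the smallest set of
clauses that contains~$F$ and contains every resolvent of two of its
members that has at most $u$ literals. Call an assignment
\emph{$u$-safe} if it falsifies no clause in~$R_u$. Clearly a $u$-safe
assignment falsifies no axiom, and its subsets are $u$-safe.

\begin{lemma}[\cite{AD08}]
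  \label{lem:safe}
  If $\alpha$ is $u$-safe, $|\alpha|\leq u$, and $\alpha$ does not
  assign~$x$, then $\alpha\cup\{x\}$ or $\alpha\cup\{\ol{x}\}$ is
  $u$-safe.
\end{lemma}

\begin{proof}
  If not, each extension falsifies a clause in~$R_u$ that $\alpha$
  does not falsify. These clauses have the form $D\lor\ol{x}$ and
  $C\lor x$ with $C\lor D\subseteq\lnot\alpha$. Then $C\lor D$ has at
  most $u$ literals, so it is in~$R_u$, and yet $\alpha$ falsifies it.
\end{proof}

\begin{theorem}
  \label{th:sharper}
  If a $k$-CNF formula~$F$ has a resolution refutation in space~$s$,
  then it has a refutation without weakening in which every clause
  other than the axioms has at most $s+k-4$ literals. In particular,
  $F$ can be refuted in width $\max\{k,\,s+k-4\}$.
\end{theorem}

\begin{proof}
  Let $w=s+k-3$. We must show that $\bot\in R_{w-1}$. If this fails,
  then the empty assignment is $(w-1)$-safe. By Lemma~\ref{lem:safe},
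  Observation~\ref{obs:rules} holds with ``$(w-1)$-safe'' in place of
  ``open.'' The proof of Theorem~\ref{th:main} uses nothing else about
  open assignments, so it yields the same contradiction.
\end{proof}

Exempting the axioms also recovers the bound of~\cite{FLMNV15} for
Kraj\'{\i}\v{c}ek's \emph{$r$-DNF resolution}~\cite{Kra01}. The lines
of this system are disjunctions of \emph{terms}, which are
conjunctions of at most $r$ literals, and space counts lines. The
rules are cut (from $G\lor T$ and $H\lor\lnot T$ infer $G\lor H$),
$\land$-introduction (from $G\lor T$ and $G\lor T'$ infer
$G\lor(T\land T')$), $\land$-elimination (drop literals from a term),
and weakening. Say that an assignment satisfies a line if it contains
one of its terms. For each of the four rules, an assignment that
satisfies the premises satisfies the conclusion.

\begin{theorem}[\cite{FLMNV15}]
  If a $k$-CNF formula~$F$ has an $r$-DNF resolution refutation in
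  space~$s$, then it has a resolution refutation in width
  $u=(s-2)r+k-1$.
\end{theorem}

\begin{proof}
  The empty clause first appears by a cut, so $s\geq3$ and $u\geq k$.
  It is therefore enough to show that $\bot\in R_u$. Suppose not. We
  obtain a contradiction by showing that for every~$t$ some $u$-safe
  assignment satisfies all lines in $\conf_t\setminus F$.

  The empty assignment works for $t=0$, and only the inference of a
  new line needs attention. In that case $|\conf_{t-1}|\leq s-1$. Go
  through the axioms in $\conf_{t-1}$ one at a time. For each of them,
  keep one true term from each of the at most $s-2$ other lines
  of~$\conf_{t-1}$ that are currently satisfied, and then assign the
  variables of the axiom by Lemma~\ref{lem:safe}. This involves at
  most $(s-2)r+k=u+1$ variables, and the axiom ends up satisfied since
  it is not falsified. At the end we have a $u$-safe assignment that
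  satisfies all of~$\conf_{t-1}$, and hence also the new line.
\end{proof}

\section{Concluding Remarks}
\label{sec:conclusion}

The proof above gives each term of $s+k-3$ a meaning: $s$ is the size
of the memory, $3$ is the number of clauses in a resolution step, and
$k$ is the cost of the one axiom that the step makes us look at. The
argument relies on the syntactic form of the resolution rule, so it
does not replace the results on semantic space in~\cite{BK13}. It also
does not provide the static technique for space lower bounds that
Filmus et al.~\cite{FLMNV15} obtain from negated configurations.

For $s\leq4$, Theorem~\ref{th:sharper} gives width~$k$. This is
optimal, since the formula
$(x_1\lor\cdots\lor x_k)\land\ol{x}_1\land\cdots\land\ol{x}_k$ can be
refuted in space~$3$ and every refutation of it uses the long axiom.
We do not know whether $s+k-4$ is optimal for all $s\geq5$ and
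$k\geq3$.

\end{document}
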